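\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sur}{\mathrm{Sur}}
\newcommand{\cok}{\mathrm{cok}}
\newcommand{\CL}{\mathrm{CL}}
\newcommand{\un}{\underline{n}}
\newcommand{\dt}{\delta}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof for determinantal row-sparse matrices]{A short proof of the Cohen--Lenstra law for determinantal row-sparse matrices}
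\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_n$ be a random $n \times n$ integral matrix whose rows, each a sum of $k_n \ge 3$ standard basis vectors, are chosen with probability proportional to the squared determinant. We give a short proof of the theorem of Lee and Yu that the Sylow subgroups of $\cok(A_n)$ at finitely many primes not dividing $k_n$ are asymptotically independent and Cohen--Lenstra distributed. The proof needs no upper bound on $k_n$. At the prime $2$ it needs only $k_n \to \infty$, which answers a question of Lee and Yu.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec1}

A two-dimensional \emph{hypertree} on $[n]=\{1,\ldots,n\}$ is a two-dimensional simplicial complex $C$ that contains every edge and satisfies $H_1(C,\bQ)=H_2(C,\bQ)=0$. Its integral homology $H_1(C)$ is the cokernel of a square submatrix of a boundary matrix. Kalai's formula $\sum_C |H_1(C)|^2=n^{\binom{n-2}{2}}$ \cite{Kal83} suggests sampling $C$ with weight $|H_1(C)|^2$, the squared determinant of this submatrix. Kahle and Newman \cite{KN22} predicted that the $p$-Sylow subgroup $H_1(C)_p$ then has as its limit law the Cohen--Lenstra distribution \cite{CL84} on finite abelian $p$-groups,
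$$
\nu_{\CL,p}(G)=\frac{1}{|\Aut(G)|}\prod_{i=1}^{\infty}(1-p^{-i}).
$$
M\'esz\'aros \cite{Mes24} showed that the prediction fails for $p=2$, and a recent preprint of Jung \cite{Jun26} proves it for odd $p$.

This paper concerns a more symmetric model, introduced by M\'esz\'aros \cite{Mes23} for $k_n=3$ and by Lee and Yu \cite{LY25} for a general sequence of integers $k_n \ge 3$. For $x \in [n]^{k_n}$ put
$$
b_x=e_{x_1}+\cdots+e_{x_{k_n}} \in \Z^n,
$$
where $e_1,\ldots,e_n$ is the standard basis. Let $B_n$ be the matrix with rows $b_x^T$, and let $B_n[Y]$ be its submatrix with rows in $Y \subset [n]^{k_n}$. By the Cauchy--Binet formula,
$$
\bP(X_n=Y)=\frac{\det(B_n[Y])^2}{\det(B_n^TB_n)} \qquad (|Y|=n)
$$
defines a random $n$-element set $X_n$. We set $A_n=B_n[X_n]$ and write $\cok(A_n)$ for the quotient of $\Z^n$ by the rows of $A_n$, which is a finite group.

M\'esz\'aros \cite{Mes23} obtained the Cohen--Lenstra limit for $\cok(A_n)_p$ when $k_n=3$ and $p \ge 5$. Lee and Yu \cite[Theorem 1.1]{LY25} proved the theorem below under two further hypotheses: that $k_n=n^{o(1)}$, and that $k_n/\log\log n \to \infty$ if $2 \in \cP$. Our purpose is to give a much shorter proof, which needs neither.

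\begin{thm}\label{thm: main}
Let $\cP$ be a finite set of primes, and let $G$ be a finite abelian group such that every prime factor of $|G|$ lies in $\cP$. Suppose that
\begin{enumerate}
\item for all large $n$, no prime in $\cP$ divides $k_n$;
\item if $2 \in \cP$, then $k_n \to \infty$.
\end{enumerate}
Then
$$
\lim_{n\to\infty}\bP\Bigg(\bigoplus_{p\in\cP}\cok(A_n)_p \cong G\Bigg)=\prod_{p\in\cP}\nu_{\CL,p}(G_p).
$$
\end{thm}

\begin{cor}\label{cor: padic}
Let $p$ be a prime that divides only finitely many $k_n$, and suppose that $p$ is odd or $k_n \to \infty$. Then the law of the cokernel of $A_n$ over $\Z_p$ converges to $\nu_{\CL,p}$.
\end{cor}

Both hypotheses are necessary if the conclusion is to hold for every $G$. If $p \mid k_n$, then $A_n$ kills the all-ones vector modulo $p$, so $\cok(A_n)_p$ is never trivial. If $k_n$ equals a fixed odd integer along a subsequence, then the $2$-rank of $\cok(A_n)$ has too heavy a tail along it, by \cite[Theorem 1.3]{LY25}.

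As in \cite{Mes23, LY25}, the distribution is recovered from its moments by a theorem of Wood \cite{Woo19}. Write $\Sur(K,G)$ for the set of surjective homomorphisms $K \to G$. We prove the following estimate, which is uniform in $k_n$.

\begin{thm}\label{thm: moments}
Let $G$ be a finite abelian group. If $n$ is large in terms of $G$ and $\gcd(|G|,k_n)=1$, then
$$
\bE(\#\Sur(\cok(A_n),G))=
\begin{cases}
1+O(n^{-1/5}) & \text{if $|G|$ is odd},\\
1+O(n^{-1/5}+e^{-k_n/40}) & \text{if $|G|$ is even},
\end{cases}
$$
where the implied constants depend only on $G$.
\end{thm}

In particular, $k_n \to \infty$ suffices for groups of even order. Lee and Yu asked whether this is so, and verified it for $G=\Z/2\Z$ and slowly growing $k_n$ \cite[Remark 6.5 and Proposition 6.6]{LY25}.

We keep the plan of M\'esz\'aros, which Lee and Yu also follow. The vectors $q \in G^n$ are grouped by their empirical distribution $\nu$, and only those $\nu$ that are nearly uniform on a subgroup $H$ contribute. The earlier proofs express each contribution through a Kullback--Leibler divergence. For $H=G$ they use Stirling's formula, a Hessian computation and Laplace's method. For $H \ne G$ they distinguish cases according to the cosets that $q$ meets, with a separate divergence or determinant estimate in each.

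We instead read the contribution of $\nu$ as a probability. Up to a correction factor $\Delta$, it is the chance that $n$ independent samples from a certain measure $\mu$ have empirical distribution $\nu$. Three observations then replace the computations just listed.
\begin{enumerate}
\item By Hoeffding's inequality, we may assume that $\nu$ is within $n^{-2/5}$ of $\mu$.
\item At this scale, replacing $\mu$ on $H$ by its average changes the contribution by a factor $1+o(1)$. The sum over the coordinates in $H$ becomes a sum of probabilities for the uniform measure, whose terms need not be evaluated.
\item If $s$ coordinates of $q$ lie outside $H$, then $\mu$ predicts at least $k_ns/2$ samples outside $H$, and Chernoff's bound gives a factor $e^{-k_ns/36}$. If $[G:H]$ is odd, one test vector gains a further factor $1/n$ from $\Delta$.
\end{enumerate}

Several ingredients are adapted from earlier work. The product formula in Lemma \ref{lem: formula} is another form of \cite[Lemma 3.1]{Mes23} and \cite[Lemma 2.2]{LY25}. Locating $H$ through the Fourier coefficients of $\nu$ is an idea of M\'esz\'aros \cite{Mes20}, used also in \cite[Lemma 4.1]{Mes23} and \cite[Lemma 2.6]{LY25}. The test vector in Lemma \ref{lem: odd} is a variant of the one in \cite[Lemma 5.2]{Mes23}, and similar real lifts of cocycles appear in \cite[Section 3.1]{Mes26} and \cite[Section 4.2]{Jun26}. We prove all of these ingredients here. Apart from linear algebra, the only results we quote in the proofs are the binomial tail bounds \eqref{eq: tails} and Wood's theorem.

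In Section \ref{Sec2} we split the moment into sums over sets $B(n,H)$ indexed by the subgroups of $G$. Section \ref{Sec3} treats $H=G$, and Section \ref{Sec4} treats all proper subgroups at once. The results stated above are deduced in Section \ref{Sec5}.

\section{Splitting the moments into sums indexed by subgroups}\label{Sec2}

In Sections \ref{Sec2}--\ref{Sec4}, $G$ is a nontrivial finite abelian group, $k=k_n \ge 3$ is coprime to $|G|$, and $n$ is large. Implied constants and the meaning of ``large'' depend only on $G$, and in particular not on $k$. We put
$$
\dt=n^{-2/5}.
$$
If $Z$ is a binomial random variable with $n$ trials and mean $\lambda$, then for $u>0$ the bounds of Hoeffding and Chernoff \cite[Section 2.1]{JLR00} state that
\begin{equation}\label{eq: tails}
\bP(|Z-\lambda| \ge u) \le 2e^{-2u^2/n}, \qquad \bP(Z \le \lambda-u) \le e^{-u^2/(2\lambda)}.
\end{equation}

The \emph{type} of $q \in G^n$ is the tuple $\un=(n_a)_{a\in G}$, where $n_a=\#\{i : q_i=a\}$. Given a type, let $\nu(a)=n_a/n$, and let $\xi_1,\xi_2,\ldots$ be independent with law $\nu$. For a character $\chi$ of $G$ write $\hat\nu(\chi)=\bE\chi(\xi_1)$, and put $\rho=\max_{\chi\ne1}|\hat\nu(\chi)|$. For $\ell \ge 1$ define
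\begin{equation}\label{eq: fourier}
\mu_\ell(a):=\bP(a+\xi_1+\cdots+\xi_\ell=0)=\frac{1}{|G|}\sum_{\chi}\chi(a)\hat\nu(\chi)^\ell,
\qquad\text{so that}\qquad \Big|\mu_\ell(a)-\frac1{|G|}\Big| \le \rho^\ell.
\end{equation}
We abbreviate $\mu=\mu_{k-1}$.

Let $t(\chi)=1-\max_\omega \bP(\chi(\xi_1)=\omega)$. The values of $\chi$ are $|G|$-th roots of unity, so with $c=\frac12(1-\cos\frac{2\pi}{|G|})>0$ we have
$$
1-|\hat\nu(\chi)| \ge \tfrac12\big(1-|\hat\nu(\chi)|^2\big)=\tfrac12\,\bE\big(1-\Re\chi(\xi_1-\xi_2)\big) \ge c\,\bP(\chi(\xi_1)\ne\chi(\xi_2)) \ge c\,t(\chi).
$$
Hence
\begin{equation}\label{eq: gap}
|\hat\nu(\chi)| \le e^{-c\,t(\chi)}.
\end{equation}

Finally, for $q \in G^n$ let $I_q=\{x\in[n]^k : q_{x_1}+\cdots+q_{x_k}=0\}$, and define the $n \times n$ matrices
$$
\Gamma=\Gamma_q=\frac{1}{kn^{k-1}}\sum_{x\in I_q}b_xb_x^T, \qquad \Lambda=\mathrm{diag}(\mu(q_1),\ldots,\mu(q_n)).
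$$

\begin{lem}\label{lem: formula}
Let $q \in G^n$ have type $\un$. If some $\mu(q_i)$ vanishes, then $\bP(A_nq=0)=0$. Otherwise
$$
\bP(A_nq=0)=\Delta\prod_{i=1}^n\mu(q_i),
$$
where $\Delta \ge 0$ depends only on $\un$ and has the following properties.
\begin{enumerate}
\item $\Delta \le k^{|G|}$.
\item $\Delta \le k^{|G|}\,(v^T\Gamma v)/(v^T\Lambda v)$ for every nonzero $v \in \bR^n$.
\item If $k\rho^{k-2} \le 1/|G|$, then $\Delta=1+O(k\rho^{k-2})$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $A_nq=0$ exactly when $X_n \subset I_q$, so the Cauchy--Binet formula gives $\bP(A_nq=0)=\det\Gamma_q/\det\Gamma_0$. For distinct positions $j,j' \in [k]$, there are $n^{k-1}\mu(q_i)$ elements $x \in I_q$ with $x_j=i$, and $n^{k-2}\mu_{k-2}(q_i+q_{i'})$ elements with $x_j=i$ and $x_{j'}=i'$. If $\mu(q_i)=0$, the $i$-th row of $\Gamma$ is therefore zero. If no $\mu(q_i)$ vanishes, expanding $b_xb_x^T$ gives
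$$
\Gamma=\Lambda(I+(k-1)T), \qquad\text{where}\quad T(i,i')=\frac{\mu_{k-2}(q_i+q_{i'})}{n\mu(q_i)}.
$$

The matrix $T$ is stochastic, because $\frac1n\sum_{i'}\mu_{k-2}(a+q_{i'})=\mu(a)$. Its rank is at most $|G|$, because its $i$-th row depends only on $q_i$. Let $\lambda_1=1,\lambda_2,\ldots,\lambda_n$ be its eigenvalues. The numbers $\gamma_j=1+(k-1)\lambda_j$ are the eigenvalues of the positive semi-definite matrix $\Lambda^{-1/2}\Gamma\Lambda^{-1/2}$. Thus they lie in $[0,k]$, we have $\gamma_1=k$, and at most $|G|$ of them differ from $1$.

For $q=0$ we have $\Lambda=I$ and $T=J/n$, with $J$ the all-ones matrix, so $\det\Gamma_0=k$. The formula follows with
$$
\Delta=\frac1k\prod_{j=1}^n\gamma_j=\prod_{j=2}^n\gamma_j,
$$
which is unchanged when the coordinates of $q$ are permuted. This gives (1), and also $\Delta \le k^{|G|}\min_j\gamma_j$. Since $\min_j\gamma_j$ is the minimum of $(v^T\Gamma v)/(v^T\Lambda v)$, we get (2).

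Under the hypothesis of (3), \eqref{eq: fourier} shows that $R=T-J/n$ has entries $O(\rho^{k-2}/n)$. The matrices $T$ and $R$ preserve the line spanned by the all-ones vector $\one$, and they induce the same map on $\bR^n/\bR\one$. So $\lambda_2,\ldots,\lambda_n$ are eigenvalues of $R$, and they are bounded by its largest absolute row sum, which is $O(\rho^{k-2})$. Hence $\Delta$ is a product of at most $|G|$ factors of the form $1+O(k\rho^{k-2})$.
\end{proof}

Let $D_n$ be the set of types such that the support of $\nu$ generates $G$ and $\mu$ is positive on this support. A surjection $\cok(A_n) \to G$ is the same as a vector $q \in G^n$ with $A_nq=0$ whose coordinates generate $G$. Therefore
\begin{equation}\label{eq: moment}
\bE(\#\Sur(\cok(A_n),G))=\sum_{\un\in D_n}E(\un), \qquad\text{where}\quad E(\un)=\Delta\cdot\frac{n!}{\prod_{a\in G}n_a!}\prod_{a\in G}\mu(a)^{n_a}.
\end{equation}
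The factor that multiplies $\Delta$ is the probability that $n$ independent samples from $\mu$ have type $\un$.

The next lemma is immediate for $k \le n^2$. The rest of its proof serves only to remove the upper bound on $k$.

\begin{lem}\label{lem: Delta}
For every $\un \in D_n$ we have $\Delta=O(n^{2|G|})$.
\end{lem}

\begin{proof}
By Lemma \ref{lem: formula}(1) we may assume $k>n^2$. Suppose that a character $\chi$ takes a single value $\omega$ on the support of $\nu$. As $\mu$ is positive there, some $k$ elements of the support sum to zero, so $\omega^k=1$. Since $\gcd(|G|,k)=1$, we get $\omega=1$ and hence $\chi=1$. Thus $t(\chi) \ge 1/n>k^{-1/2}$ for every $\chi \ne 1$. By \eqref{eq: gap}, $k\rho^{k-2} \le ke^{-c(k-2)/\sqrt{k}}$, which is at most $1/|G|$ for large $n$. Now Lemma \ref{lem: formula}(3) gives $\Delta=O(1)$.
\end{proof}

\begin{defn}
For a subgroup $H$ of $G$, let $B(n,H)$ be the set of $\un \in D_n$ such that
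$$
\max_{a\in G}|\nu(a)-\mu(a)| \le \dt \qquad\text{and}\qquad \bigcap_{\chi\,:\,|\hat\nu(\chi)|>1/2}\ker\chi=H.
$$
\end{defn}

\begin{prop}\label{prop: split}
We have
$$
\bE(\#\Sur(\cok(A_n),G))=\sum_{H\le G}\ \sum_{\un\in B(n,H)}E(\un)+O(n^{-1}).
$$
\end{prop}

\begin{proof}
The sets $B(n,H)$ are disjoint. If $\un \in D_n$ lies in none of them, then $|n_a-n\mu(a)|>n\dt$ for some $a$. Among $n$ independent samples from $\mu$, the number equal to $a$ is binomial with mean $n\mu(a)$. So \eqref{eq: tails} and Lemma \ref{lem: Delta} give $E(\un)=O(n^{2|G|}e^{-2n^{1/5}})$. There are at most $(n+1)^{|G|}$ types.
\end{proof}

For $\un \in B(n,H)$ we write
$$
s=\sum_{a\notin H}n_a \qquad\text{and}\qquad m=\mu(G\setminus H).
$$

\begin{lem}\label{lem: structure}
Let $\un \in B(n,H)$. Then the following hold.
\begin{enumerate}
\item $\hat\nu(\chi)=O(\dt)$ for every character $\chi$ that is nontrivial on $H$.
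\item $ks/n=O(\dt)$.
\item $\displaystyle\prod_{a\in H}\mu(a)^{n_a}=\big(1+O(n^{-1/5})\big)\Big(\frac{1-m}{|H|}\Big)^{n-s}$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\chi$ and put $z=\hat\nu(\chi)$. The corresponding Fourier coefficient of $\mu$ is $\bar z^{k-1}$, so
\begin{equation}\label{eq: z}
|z|\big(1-|z|^{k-2}\big) \le |z-\bar z^{k-1}| \le |G|\dt.
\end{equation}
If $\chi$ is nontrivial on $H$, then $|z| \le 1/2$ by the definition of $B(n,H)$. Hence $|z| \le 2|G|\dt$, which is (1).

Now suppose that $|z|>1/2$. Let $t=t(\chi)$, and let $\omega$ be a most likely value of $\chi(\xi_1)$. By \eqref{eq: gap} and \eqref{eq: z},
$$
e^{-c(k-2)t} \ge |z|^{k-2} \ge 1-2|G|\dt,
$$
so $kt=O(\dt)$. Since $|z-\omega| \le 2t$ and $|z^{k-1}-\omega^{k-1}| \le 2(k-1)t$, we deduce from \eqref{eq: z} that $|\omega^k-1|=|\omega-\bar\omega^{k-1}|=O(\dt)$. But $\omega^k$ is a $|G|$-th root of unity, so $\omega^k=1$ for large $n$, and $\omega=1$ because $\gcd(|G|,k)=1$. Thus $\nu(G\setminus\ker\chi)=t=O(\dt/k)$. Summing over these $\chi$ gives (2).

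For (3), apply \eqref{eq: fourier} to $\mu(a)$ with $a \in H$. The characters that are trivial on $H$ contribute an amount independent of $a$. The others contribute $O(\dt^2)$, by (1) and $k-1 \ge 2$. Also $m=s/n+O(\dt)=O(\dt)$. We can therefore write
$$
\mu(a)=\frac{1-m}{|H|}(1+\eta_a) \quad (a\in H), \qquad\text{with}\quad \eta_a=O(\dt^2) \quad\text{and}\quad \sum_{a\in H}\eta_a=0.
$$
Moreover $n_a=n\mu(a)+O(n\dt)=n/|H|+O(n\dt)$ for $a \in H$. Hence
$$
\sum_{a\in H}n_a\log(1+\eta_a)=\sum_{a\in H}\Big(n_a-\frac{n}{|H|}\Big)\eta_a+O(n\dt^4)=O(n\dt^3)=O(n^{-1/5}),
$$
and (3) follows.
\end{proof}

\section{Estimating the moments: the sum over \texorpdfstring{$B(n,G)$}{B(n,G)}}\label{Sec3}

For $H=G$, every vector has essentially the same probability $|G|^{-n}$, and almost every vector occurs.

\begin{prop}\label{prop: G}
We have
$$
\sum_{\un\in B(n,G)}E(\un)=1+O(n^{-1/5}).
$$
\end{prop}

\begin{proof}
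Let $q$ have its type in $B(n,G)$. By Lemma \ref{lem: structure}(1), $\rho=O(\dt)$, so $k\rho^{k-2} \le 3\rho=O(\dt)$. Lemmas \ref{lem: formula}(3) and \ref{lem: structure}(3) now give
$$
\bP(A_nq=0)=\big(1+O(n^{-1/5})\big)|G|^{-n}.
$$
It remains to show that a uniformly random $q \in G^n$ has its type in $B(n,G)$ with probability $1-O(n^{-1/5})$. For $\chi \ne 1$, the mean of $|\hat\nu(\chi)|^2=|\frac1n\sum_i\chi(q_i)|^2$ is $1/n$. By Markov's inequality, $\rho \le \dt/2$ outside an event of probability at most $4|G|/(n\dt^2)=O(n^{-1/5})$. When $\rho \le \dt/2$, \eqref{eq: fourier} shows that $\nu(a)=\mu_1(-a)$ and $\mu(a)$ are both within $\dt/2$ of $1/|G|$ for every $a$. In particular they are positive, and only the trivial character has $|\hat\nu(\chi)|>1/2$. So the type lies in $B(n,G)$.
\end{proof}

\section{Estimating the moments: the sum over \texorpdfstring{$B(n,H)$}{B(n,H)} for a proper subgroup}\label{Sec4}

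Let $H$ be a proper subgroup of $G$ and let $\un \in B(n,H)$. The support of $\nu$ generates $G$, so we can fix $g \notin H$ with $n_g \ge 1$. In particular $s \ge 1$. If exactly one of $\xi_1,\ldots,\xi_{k-1}$ lies outside $H$, then so does their sum. Since $ks/n \le 1/4$ by Lemma \ref{lem: structure}(2), it follows that
\begin{equation}\label{eq: m}
m \ge (k-1)\frac sn\Big(1-\frac sn\Big)^{k-2} \ge \frac{2k}{3}\cdot\frac sn\cdot\frac34=\frac{ks}{2n}.
\end{equation}
Put $\theta=1/n$ if $[G:H]$ is odd, and $\theta=1$ if $[G:H]$ is even.

\begin{lem}\label{lem: odd}
We have $\Delta\,\mu(g)/m \le 2\theta k^{|G|+3}s^2$.
\end{lem}

\begin{proof}
For even $[G:H]$ this follows from $\mu(g) \le m$ and Lemma \ref{lem: formula}(1). Let $[G:H]$ be odd. No nonzero element of $G/H$ is its own negative, so there is a map $\sigma \colon G/H \to \{0,1,-1\}$ that vanishes only at $0$ and satisfies $\sigma(-y)=-\sigma(y)$. Take $q$ of type $\un$ and set $v_i=\sigma(q_i+H)$. Then $v^T\Lambda v \ge \mu(g)$.

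Let $x \in I_q$, and suppose that at most two of $q_{x_1},\ldots,q_{x_k}$ lie outside $H$. Since their sum is zero, either none lies outside $H$, or two do and these lie in opposite cosets. In both cases $b_x^Tv=0$. There are at most $\binom k3s^3n^{k-3}$ other $x \in I_q$, and each has $|b_x^Tv| \le k$. Hence
$$
v^T\Gamma v=\frac{1}{kn^{k-1}}\sum_{x\in I_q}(b_x^Tv)^2 \le \frac{k^4s^3}{n^2}.
$$
Lemma \ref{lem: formula}(2) gives $\Delta\,\mu(g) \le k^{|G|+4}s^3/n^2$, and we conclude by \eqref{eq: m}.
\end{proof}

\begin{prop}\label{prop: H}
For every proper subgroup $H$ of $G$,
$$
\sum_{\un\in B(n,H)}E(\un)=O\big(\theta e^{-k/40}\big).
$$
\end{prop}

\begin{proof}
Separate the elements outside $H$ from those in $H$ in \eqref{eq: moment}:
$$
E(\un)=\Delta\binom ns
\Bigg(\frac{s!}{\prod_{a\notin H}n_a!}\prod_{a\notin H}\mu(a)^{n_a}\Bigg)
\Bigg(\frac{(n-s)!}{\prod_{a\in H}n_a!}\prod_{a\in H}\mu(a)^{n_a}\Bigg).
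$$
The first bracket is $s\mu(g)/n_g$ times one term of the multinomial expansion of $m^{s-1}=(\sum_{a\notin H}\mu(a))^{s-1}$. So it is at most $s\mu(g)m^{s-1}$. By Lemma \ref{lem: structure}(3), the second bracket is at most $2(1-m)^{n-s}U(\un)$, where
$$
U(\un)=\frac{(n-s)!}{\prod_{a\in H}n_a!}\,|H|^{-(n-s)}.
$$
By \eqref{eq: m} we have $nm \ge ks/2$, and in particular $s \le \frac23nm$. The second bound in \eqref{eq: tails}, with $\lambda=nm$ and $u=\lambda/3$, gives
$$
\binom ns m^s(1-m)^{n-s} \le e^{-nm/18} \le e^{-ks/36}.
$$
Together with Lemma \ref{lem: odd}, these estimates yield
$$
E(\un) \le 2s\cdot\frac{\Delta\,\mu(g)}{m}\cdot e^{-ks/36}\,U(\un) \le 4\theta k^{|G|+3}s^3e^{-ks/36}\,U(\un).
$$

For a given $s$ there are at most $(s+1)^{|G|}$ choices of $(n_a)_{a\notin H}$. For each of them, the sum of $U(\un)$ over $(n_a)_{a\in H}$ is at most $1$, by the multinomial theorem. Therefore
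\[
\sum_{\un\in B(n,H)}E(\un) \le 4\theta\sum_{s\ge1}(2ks)^{|G|+3}e^{-ks/36}=O\Bigg(\theta\sum_{s\ge1}e^{-ks/40}\Bigg)=O\big(\theta e^{-k/40}\big). \qedhere
\]
\end{proof}

\section{From the moments to the Cohen--Lenstra distribution}\label{Sec5}

We first assemble the moment estimate, and then pass to the distribution.

\begin{proof}[Proof of Theorem \ref{thm: moments}]
For trivial $G$ the moment equals $1$. Otherwise combine Propositions \ref{prop: split}, \ref{prop: G} and \ref{prop: H}. If $|G|$ is odd, then every subgroup has odd index, so each proper subgroup contributes $O(n^{-1})$. If $|G|$ is even, each contributes $O(e^{-k_n/40})$.
\end{proof}

We use Wood's solution of the moment problem in the following form.

\begin{thm}[{\cite[Theorem 3.1 and Lemma 3.2]{Woo19}}]\label{thm: Wood}
Let $N$ be a positive integer, and let $\cG$ be the direct sum of independent random groups with laws $\nu_{\CL,p}$, one for each prime $p \mid N$. Let $\cG_n$ be random finite abelian groups such that $\bE(\#\Sur(\cG_n,K)) \to 1$ for every finite abelian group $K$ with $NK=0$. Then for every such $K$,
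$$
\lim_{n\to\infty}\bP(\cG_n/N\cG_n \cong K)=\bP(\cG/N\cG \cong K).
$$
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm: main} and Corollary \ref{cor: padic}]
Put $N=|G|\prod_{p\in\cP}p$, and let $K$ be a finite abelian group with $NK=0$. By the hypotheses, $\gcd(|K|,k_n)=1$ for all large $n$, and $k_n \to \infty$ if $|K|$ is even. So Theorem \ref{thm: moments} gives $\bE(\#\Sur(\cok(A_n),K)) \to 1$, and Theorem \ref{thm: Wood} applies to $\cG_n=\cok(A_n)$.

Each $p \in \cP$ divides $N$ to a higher power than it divides the exponent of $G$. Hence a finite abelian group $L$ satisfies $L/NL \cong G$ if and only if $\bigoplus_{p\in\cP}L_p \cong G$. Applying this to $L=\cok(A_n)$ and to $L=\cG$ proves the theorem. The corollary is the case $\cP=\{p\}$, since $\cok(A_n)\otimes\Z_p \cong \cok(A_n)_p$.
\end{proof}

\end{document}
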